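\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\HK}{{hyper-K\"ahler}}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
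\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Symplectic contractions and natural conic bundles]
{Contractions of symplectic varieties and natural conic bundles on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K3 surface of Picard rank one has three types of Brauer classes of order two.
Van Geemen and Kapustka proved that just two of them occur on exceptional divisors
in fourfolds of K3$^{[2]}$ type. We show that the third type is absent from every
projective primitive symplectic fourfold, whatever its deformation type and its
singularities. We also show that it is precisely the type which no conic bundle on the
universal K3 surface represents, even generically. The first result extends to
classes of any order dividing $24$. It follows from a congruence modulo $48$
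for projective bundles that are naturally attached to K3 surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A primitive symplectic variety is a normal compact K\"ahler variety $X$ with
$H^1(\cO_X)=0$ such that the holomorphic two-forms on its smooth locus are the multiples
of one symplectic form, which extends to any resolution. These are the singular analogues
of \HK\ manifolds. A divisor contracted by a birational morphism of such fourfolds is
birationally a conic bundle over a symplectic surface, so it defines a Brauer class.

Let $(K,h)$ be a complex polarized K3 surface with $\Pic(K)=\ZZ h$ and $h^2=2d$.
A class $\alpha\in\Br(K)$ of order $r$ is represented by a B-field
$B\in\frac1rH^2(K,\ZZ)$, which is unique modulo $H^2(K,\ZZ)+\frac1r\Pic(K)$.
For $r=2$ the classes fall into three types. By the main theorem of
van Geemen and Kapustka \cite[Theorem 0.1]{vGK}, $\alpha$ comes from an exceptional
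divisor on a fourfold of K3$^{[2]}$ type exactly when one can take $B^2\equiv 1/2$ modulo
$\ZZ$. This leaves out one type. Their proof describes the fourfolds as moduli spaces of
twisted sheaves.

One may ask whether the missing type appears on some other symplectic fourfold, or comes
from some different geometric construction. We show that there is an obstruction which
belongs to the K3 surface itself.

Choose a lift $w\in H^2(K,\ZZ/2\ZZ)$ of $\alpha$. Let $\cM$ be the connected component
containing $(K,h,w)$ of the moduli stack of polarized K3 surfaces with a class in
$H^2(\,\cdot\,,\ZZ/2\ZZ)$. The other lift $w+h$ gives the same stack.

\begin{thm}\label{mainthm}
Let $(K,h)$ be a polarized K3 surface with $\Pic(K)=\ZZ h$ and let $\alpha\in\Br(K)$ have
order two. The following are equivalent.
\begin{enumerate}
\item The class $\alpha$ has a B-field with $B^2\equiv1/2\pmod\ZZ$.
\item It is the class of a conic bundle over $K$ which is the exceptional divisor of a
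contraction of a fourfold of K3$^{[2]}$ type.
\item Some birational morphism $X\to Y$ of projective primitive symplectic fourfolds,
with arbitrary singularities, contracts a prime divisor that is birational to a conic
bundle over $K$ with class $\alpha$.
\item Over a dense open substack of $\cM$, the universal K3 surface carries a conic bundle
whose Brauer class on each fibre is the one defined by $w$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the result of \cite{vGK}. The main new implications are
$(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$. In (4) the conic bundle may have any Chern
classes and need not lie in any symplectic variety. So the missing type admits no
construction of a conic bundle that is rational in the moduli of $(K,h,w)$.

Now let $\alpha$ have any order $r\geq2$, and let $X$ be a projective primitive symplectic
variety of dimension $2r$. We say that $\alpha$ is \emph{realized} on $X$ if there are a
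birational morphism $\phi:X\to Y$ onto a normal projective variety and a Zariski open set
$Y^0\subset Y$ with the following properties. The preimage $X^0$ of $Y^0$ is smooth, and
the exceptional locus in $X^0$ is a $\PP^{r-1}$-fibration
$$
\begin{array}{rcl}\phi:\,X^0&\longrightarrow&Y^0\\ \cup\;&&\cup\\
p:\,E^0&\longrightarrow&K^0\end{array}
$$
over a smooth surface $K^0$ birational to $K$, with class $\alpha$ in $\Br(\CC(K))$.

\begin{thm}\label{orderr}
Let $\Pic(K)=\ZZ h$ as above and let $\alpha\in\Br(K)$ have order $r\geq2$. If $\alpha$ is
realized on a projective primitive symplectic variety, then it has a B-field with
$$
(rB)^2\,\equiv\,-2\pmod{\gcd(2r,48)}~.
$$
If $r$ divides $24$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ has a B-field with $(rB)^2\equiv-2\pmod{2r}$;
\item $\alpha$ is realized on a manifold of K3$^{[r]}$ type;
\item $\alpha$ is realized on some projective primitive symplectic variety.
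\end{enumerate}
\end{thm}

A variety on which $\alpha$ is realized has $b_2\geq23$. If it is smooth, of dimension $4$,
$6$ or at least $20$, its deformation type is therefore determined by the recent work of
Fu, Wang and Zheng \cite{FWZ1,FWZ2,FWZ3}, together with the bounds in \cite{Gu,FWWZ}.
In particular the smooth case of $(3)\Rightarrow(1)$ in Theorem \ref{mainthm} follows from
\cite{Gu,FWZ1,vGK}. Fu and Menet \cite{FuM} extended Guan's bound to four dimensional
orbifolds. These papers do not treat general symplectic singularities, nor do they determine
the deformation type in dimensions $8$, $12$ and $16$. We use no classification result.

Instead, we deduce from the Torelli theorem of Bakker and Lehn \cite{BL} that the fibration
follows $K$ through its K\"ahler deformations, compatibly with a finite index group of
monodromies. We call such fibrations \emph{natural}. On suitable non-projective elliptic K3
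surfaces a natural fibration is invariant under many translations. This concentrates its
infinitesimal deformations on the $24$ nodal fibres, and each of these contributes the same
even dimension. The congruence modulo $48$ results (Theorem \ref{48}).

We do not prove that $X$ itself must be of K3$^{[r]}$ type, and we leave open whether the
equivalence in Theorem \ref{orderr} holds for all $r$. Naturality alone cannot give this:
the modulus $48$ is optimal, see \S\ref{tensor}.

\

The paper is organized as follows. Section \ref{fibr} collects facts on
$\PP^{r-1}$-fibrations. The congruence for natural fibrations is proved in Section
\ref{natural} and applied to contractions in Section \ref{contr}. Section \ref{universal}
deals with the universal K3 surface, and Section \ref{examples} contains examples.

\section{Projective fibrations and twisted sheaves}\label{fibr}

\subsection{The invariants of a fibration}
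Let $K$ be a K3 surface, not necessarily projective, and let $p:E\to K$ be a
$\PP^{r-1}$-fibration, locally trivial in the complex topology. Lifting its transition
functions to $SL_r$ gives a class $w(E)\in H^2(K,\ZZ/r\ZZ)$ and a locally free twisted sheaf
$\cU$ of rank $r$, with trivial determinant, such that $E=\PP(\cU)$. The Brauer class
$\alpha_E$ is the image of $w(E)$ under the map $H^2(K,\ZZ/r\ZZ)\to H^2(\cO_K^*)$, whose
kernel is $\Pic(K)/r\Pic(K)$. If $\tilde w$ is an integral lift of $w(E)$, then $\tilde w/r$
is a B-field for $\alpha_E$. The square $w(E)^2:=\tilde w^2$ is well defined modulo $2r$.

Let
$$
\cW\,:=\,p_*\cT_{E/K}\,=\,{\mathcal E}nd_0(\cU)~,
$$
a bundle of Lie algebras with fibre $\mathfrak{sl}_r$. Topologically $E$ is the
projectivisation of a vector bundle with $c_1=\pm\tilde w$, so
$c_2(\cW)=2rc_2-(r-1)\tilde w^2$. As $\tilde w^2$ is even, Riemann--Roch gives
\begin{equation}\label{RR}
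\chi(\cW)\,=\,2(r^2-1)-c_2(\cW)\,\equiv\,-2-w(E)^2\pmod{2r}~.
\end{equation}

If $w(E_1)=w(E_2)$, we can twist $\cU_1$ and $\cU_2$ by the same $\mu_r$-valued cocycle.
Then $\sHom(\cU_1,\cU_2)$ is an ordinary vector bundle. It is independent of the choices,
because $\Pic(K)$ has no torsion.

\begin{lem}\label{simple}
Assume that $w(E_1)=w(E_2)$ and that the Brauer class has order $r$.
\begin{enumerate}
\item For a line bundle $\cL$, every non-zero map $\cU_1\to\cU_2\otimes\cL$ has generic
rank $r$.
\item One has $E_1\cong E_2$ over $K$ if and only if $\Hom(\cU_1,\cU_2)\neq0$.
\item The only automorphism of $E_1$ over $K$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Taking determinants shows that the rank of a twisted sheaf kills the Brauer class. Applied
to the image, this gives (1). The determinant of a non-zero map $\cU_1\to\cU_2$ is then a
non-zero constant, so the map is an isomorphism. Conversely, an isomorphism $E_1\to E_2$
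lifts to an isomorphism $\cU_1\to\cU_2\otimes\cL$, where $\cL^r$ and hence $\cL$ is trivial.
This proves (2). Subtracting an eigenvalue shows that each endomorphism of $\cU_1$ is a
scalar, which gives (3).
\end{proof}

\subsection{Realization on moduli spaces}
The existence part of Theorem \ref{orderr} is the standard Gieseker--Uhlenbeck contraction.
For $r=2$ it is the construction in \cite{vGK}.

\begin{prop}\label{exist}
Let $(K,h)$ be polarized with $\Pic(K)=\ZZ h$, and let $\alpha$ have order $r$ and a B-field
with $(rB)^2=2rs-2$, $s\in\ZZ$. Then $\alpha$ is realized on a manifold of K3$^{[r]}$ type.
\end{prop}

\begin{proof}
All torsion free $\alpha$-twisted sheaves of rank $r$ are slope stable, since there are no
twisted sheaves of smaller positive rank. The primitive Mukai vectors $u=(r,rB,s)$ and
$v=(r,rB,s-1)$ have $u^2=-2$ and $v^2=2r-2$. By \cite[Theorem 3.16]{Yo}, there is a unique
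stable sheaf $\cV$ with vector $u$, and the moduli space $X=M_v(K,B)$ is of K3$^{[r]}$ type.

Passing from a sheaf $\cF$ of rank $r$ to $\cF^{\vee\vee}$ lowers the square of the Mukai
vector by $2r$ times the length of $\cF^{\vee\vee}/\cF$, and the square is always at least
$-2$. Hence $\cV$ is locally free, and the sheaves in $X$ that are not locally free are the
kernels $\cF$ of the surjections $\cV\to\cO_P$, $P\in K$. These quotients form a
$\PP^{r-1}$-fibration $E\to K$. The map $E\to X$ is injective, and it is an embedding as
the kernel of $\Hom(\cF,\cO_P)\to\Ext^1(\cF,\cF)$ is $\Hom(\cF,\cV)/\Hom(\cF,\cF)=0$.

The Gieseker--Uhlenbeck morphism, see \cite[\S\S 2, 8]{BM} for twisted sheaves, contracts
exactly the curves on which $\cF^{\vee\vee}$ and the cycle of $\cF^{\vee\vee}/\cF$ are
constant. These are the curves in the fibres of $E\to K$. Finally $\alpha_E=\pm\alpha$, and
if necessary we replace $B$ by $-B$.
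\end{proof}

\section{Natural fibrations}\label{natural}

\subsection{Fibrations on the period domain}
Let $\Lambda$ be the K3 lattice and $\Omega$ its $20$-dimensional period domain. Fix one of
the two components $\fK$ of the moduli space of marked K3 surfaces; they are exchanged by
changing the sign of the marking. Let $O^+(\Lambda)$ be its stabilizer. We refer to
\cite[Ch.\ 7]{Hu} for the Torelli theorem. Fix also $w\in\Lambda/r\Lambda$ of order $r$.

For $x\in\Omega$ put $\Lambda_x=\Lambda\cap x^\perp$. We call $x$ \emph{good} if $\Lambda_x$
is negative semidefinite, contains no vector of square $-2$, and $w$ has order $r$ in
$\Lambda/(r\Lambda+\Lambda_x)$. A very general period is good. A good $x$ is the period of a
unique $(K_x,\eta_x)\in\fK$. The surface $K_x$ is not projective, and $w$ defines a class of
order $r$ in $H^2(\cO^*_{K_x})$.

A \emph{local family} over a connected open set $V\subset\Omega$ is a holomorphic family over
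$V$ of marked K3 surfaces in $\fK$, whose period map is the inclusion, together with a
$\PP^{r-1}$-fibration on the total space having class $w$ on the fibres. Two local families
over $V$ are \emph{equivalent} if their fibres at each good point are isomorphic.

We use several times that the complement of countably many proper analytic subsets of a
connected complex manifold is dense and connected.

\begin{lem}\label{identity}
Two local families over $V$ that are equivalent over a non-empty open subset of $V$ are
equivalent.
\end{lem}

\begin{proof}
The set $V'\subset V$ on which the two marked surfaces are isomorphic is open and contains
the good points, so it is connected. As marked K3 surfaces have no automorphisms, the two
families of surfaces are identified over $V'$. By semicontinuity, the condition
$\Hom(\cU_1,\cU_2)\neq0$ defines a closed analytic subset of $V'$. It contains a dense subset
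of an open set, so it is all of $V'$. Now apply Lemma \ref{simple}(2).
\end{proof}

\begin{defi}\label{defnat}
A \emph{natural fibration} of class $w$ assigns to each good period $x$ an isomorphism class
of $\PP^{r-1}$-fibrations $E_x\to K_x$, subject to two conditions.
\begin{enumerate}
\item Near each good point there is a local family whose fibre at every good point $y$ is $E_y$.
\item There is a finite index subgroup $\Gamma\subset O^+(\Lambda)$ fixing $w$ such that, for
$\gamma\in\Gamma$, the isomorphism $(K_x,\gamma\eta_x)\cong(K_{\gamma x},\eta_{\gamma x})$
takes $E_x$ to $E_{\gamma x}$.
\end{enumerate}
\end{defi}

The good points form a connected set, so $\chi(\cW)$ is independent of $x$.

\begin{thm}\label{48}
Every natural fibration satisfies $\chi(\cW)\equiv0\pmod{48}$. In particular
$w^2\equiv-2\pmod{\gcd(2r,48)}$.
\end{thm}

\subsection{A family of elliptic K3 surfaces}\label{elliptic}
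Let $a,b$ be binary forms of degrees $4$ and $6$, and let $q$ be a pair of coprime binary
quadratic forms, viewed as a double cover $\PP^1\to\PP^1$. Consider the elliptic surface
$$
R:\quad y^2=x^3+ax+b,\qquad\mbox{with}\quad\Delta=4a^3+27b^2,
$$
and its base change $\pi:J_s\to\PP^1$ along $q$, where $s=(a,b,q)$. Let $S$ be the Zariski
open set on which the Weierstrass surface $J_s$ is smooth. Then $J_s$ is a K3 surface with
irreducible fibres. Let $S^0\subset S$ be the open set where $J_s$ has $24$ nodal fibres.

\begin{lem}\label{sections}
For very general $(a,b)$, the group of sections of $R$ has infinite image in every smooth
fibre of $R$. The same then holds for $J_s$.
\end{lem}

\begin{proof}
The surface $R$ is the blow-up of $\PP^2$ in the base points $P_1,\ldots,P_9$ of a pencil of
cubics, and the exceptional curves are sections. Suppose that all $P_i-P_j$ are torsion on a
smooth member $C$. Since $\sum P_i$ is cut out on $C$ by a cubic, each $P_i$ is a torsion
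point when a flex is taken as origin. Up to projective equivalence, such configurations form
countably many one dimensional families. But $R$ has eight moduli.
\end{proof}

\begin{lem}\label{transitive}
The kernel $N$ of the action of $\pi_1(S^0)$ on $H^2(J_s,\ZZ)$ acts transitively on the $24$
nodal fibres.
\end{lem}

\begin{proof}
The nodal fibres form $12$ pairs, one over each zero of $\Delta$. The values of $(a,b)$ at
two distinct points can be prescribed arbitrarily, and the plane curve $4a^3+27b^2=0$ is
irreducible. So the variety of triples $(s,t_1,t_2)$, with $t_1\neq t_2$ zeroes of $\Delta$,
is irreducible. This means that $\pi_1(S^0)$ is doubly transitive on the pairs.

For general $(a,b,q)$ we have $(0,b,q)\in S$. Let $\epsilon$ run once around a small circle
about $0$. The loop $n:\epsilon\mapsto(\epsilon a,b,q)$ in $S^0$ bounds a disc in $S$, so it
lies in $N$. It exchanges the two zeroes of $4\epsilon^3a^3+27b^2$ near each zero of $b$,
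hence it moves every pair. A non-trivial normal subgroup of a doubly transitive group is
transitive, so $N$ is transitive on the pairs.

Next take $q(z)=z^2+c$ and let $c$ encircle one zero of $\Delta$. This loop $m$ exchanges the
two fibres of one pair and fixes all others. The commutator of $m$ and $n$ lies in $N$, and it
also exchanges the two fibres of that pair.
\end{proof}

We now pass to the Tate--Shafarevich twists of $J_s$. Let $t$ be a coordinate on the base and
let $\xi$ be the vertical vector field on $\pi^{-1}(\CC^*)$ that corresponds to $dt/t$ under
the symplectic form $dt\wedge dx/y$. For $\tau\in\CC$, glue $\pi^{-1}(\PP^1-\{0\})$ to
$\pi^{-1}(\PP^1-\{\infty\})$ by the flow $\exp(\tau\xi)$. This gives a holomorphic family of
K3 surfaces with genus one fibrations
$$
\pi:\,K_{s,\tau}\,\longrightarrow\,\PP^1,\qquad(s,\tau)\in S\times\CC~.
$$
The flow acts by translations on smooth fibres. It thus commutes with the translations by
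sections of $J_s$, and these act on $K_{s,\tau}$. The analytic Tate--Shafarevich group of
$J_s$ is the quotient of $H^1(\PP^1,\Omega^1)=\CC\cdot[dt/t]$ by a countable subgroup, and the
projective torsors are its torsion elements (\cite[\S I.5]{FM}, \cite[\S 11.5]{Hu}). So for
fixed $s$ only countably many $K_{s,\tau}$ are projective.

Let $\cB\to S^0\times\CC$ be the connected covering defined by $N$. The family over $\cB$ can
be marked. A primitive lift of $w$ has the form $e+kf$, where $e,f$ is the standard basis of
a hyperbolic plane in $\Lambda$. All primitive isotropic vectors are equivalent under
$O(\Lambda)$, so we can choose the marking in $\fK$ such that the fibre class $F$ maps to
$\pm f$. Then
\begin{equation}\label{wF}
w\cdot F\,\equiv\,\pm1\pmod r~.
\end{equation}

Let $\cB^*\subset\cB$ be the complement of countably many proper analytic subsets, chosen
such that for $\beta\in\cB^*$ the surface $K_\beta$ is not projective and Lemma \ref{sections}
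applies. The period of such a $K_\beta$ is good. Indeed, $\Pic(K_\beta)$ is negative
semidefinite, hence orthogonal to $F$, and (\ref{wF}) gives the condition on $w$. A class of
square $-2$ would be effective up to sign and supported in fibres, which is impossible since
these are irreducible.

\subsection{Jumping fibres}
The study of bundles of coprime rank and fibre degree through their unstable fibres goes back
to Friedman \cite{Fr}. Here naturality tells us where these fibres are.

\begin{proof}[Proof of Theorem \ref{48}]
Let $\beta\in\cB^*$, let $E=\PP(\cU)$ be the natural fibration on $K=K_\beta$, and write
$F_t=\pi^{-1}(t)$. On a smooth fibre, $E$ is the projectivisation of a vector bundle $\cV_t$,
whose degree is prime to $r$ by (\ref{wF}).

\smallskip\noindent
\emph{Step 1: $\pi_*\cW=0$.} Otherwise there is a non-zero traceless map
$\psi:\cU\to\cU(nF)$ for some $n$. We view it as a meromorphic endomorphism of $\cU$. Its
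characteristic polynomial has coefficients in $\CC(t)$. By Lemma \ref{simple}(1) the finite
dimensional algebra $\CC(t)[\psi]$ has no zero divisors. Hence the minimal polynomial of
$\psi$ is irreducible, and its degree is at least two since $\psi$ is traceless.

For general $t$ the bundle $\cV_t$ is then the direct sum of at least two eigenbundles
$\cV_{t,\lambda}$. The difference of slopes $\mu(\cV_{t,\lambda})-\mu(\cV_t)$ is a locally
constant function on a Zariski open subset of the irreducible curve of pairs $(t,\lambda)$.
It is therefore constant, and so it is zero. This contradicts the coprimality of the rank and
the degree of $\cV_t$.

Since $\chi(\cW_{|F_t})=0$, it follows that $R^1\pi_*\cW$ is a torsion sheaf. Writing $H_t$
for its stalks, we get
\begin{equation}\label{sum}
H^1(K,\cW)\,=\,\bigoplus_tH_t,\qquad-\chi(\cW)\,=\,\sum_t\dim H_t~.
\end{equation}

\smallskip\noindent
\emph{Step 2: $H_t=0$ if $F_t$ is smooth.} If $H_t\neq0$, then
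$h^0(\cW_{|F_t})=h^1(\cW_{|F_t})>0$, so $\cV_t$ is not stable. By coprimality it is not
semistable, and then neither is $\cW_{|F_t}$. The determinant $\cL$ of the maximal
destabilizing subbundle of $\cW_{|F_t}$ has positive degree.

The translations $g$ of $K$ whose action on $\Lambda$ lies in $\Gamma$ form a subgroup of
finite index in the group of sections. By Definition \ref{defnat}(2) they satisfy
$g^*E\cong E$, hence $g^*\cL\cong\cL$. By Lemma \ref{sections} they induce infinitely many
translations of $F_t$. But only finitely many translations preserve a line bundle of positive
degree.

\smallskip\noindent
\emph{Step 3: $\dim H_t$ is the same for the $24$ nodal fibres.} By Definition
\ref{defnat}(1), $\cW$ extends to a holomorphic family over a neighbourhood of $\beta$ in
$\cB$, which gives the natural fibration at the points of $\cB^*$. Near
$(\beta,t)\in\cB\times\PP^1$ the complex $R\pi_*\cW$ is represented, compatibly with base
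change, by a square matrix of holomorphic functions. The dimension of $H_t$ is the vanishing
order at $t$ of its determinant on $\{\beta\}\times\PP^1$.

The number of zeroes of this determinant in a small disc about $t$ does not change when
$\beta$ is moved slightly. As long as $\beta$ stays in $\cB^*$, Step 2 shows that all these
zeroes lie at the unique point of the disc with a nodal fibre. So $\dim H_t$ is a locally
constant function on the preimage of $\cB^*$ in the $24$-sheeted covering of $\cB$ formed by
the nodal fibres. This covering is connected by Lemma \ref{transitive}, hence so is the
preimage of $\cB^*$.

\smallskip\noindent
\emph{Step 4: $\dim H_t$ is even.} The trace form and Serre duality give a non-degenerate
alternating form
$$
H^1(K,\cW)\times H^1(K,\cW)\,\longrightarrow\,H^2(K,\cO_K)\,\cong\,\CC~.
$$
A class in $H_t$ vanishes on $K-F_t$, so it comes from cohomology with supports in $F_t$. The
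cup product of two classes with disjoint supports is zero. The decomposition (\ref{sum}) is
thus orthogonal, and the form is non-degenerate on each $H_t$.

\smallskip
Steps 2--4 and (\ref{sum}) show that $48$ divides $\chi(\cW)$. The last statement of the
theorem follows from (\ref{RR}).
\end{proof}

\section{Brauer classes of exceptional loci}\label{contr}

In \S\ref{conormal} and \S\ref{defo}, $\alpha$ is a class of order $r$ on a polarized K3
surface $K$ with $\Pic(K)=\ZZ h$, realized by $\phi:X\to Y$ as in the introduction. The
variety $Y$ is again primitive symplectic. We first recover the fibration from $Y$ alone, and
then we deform $Y$.

\subsection{The conormal Lie algebra}\label{conormal}
Let $I$ be the ideal sheaf of $K^0$ in $Y^0$. The next lemma is local on $Y^0$ in the complex
topology, and it holds for any symplectic form.

\begin{lem}\label{lie}
The Poisson bracket makes $I/I^2$ a sheaf of Lie algebras isomorphic to $p_*\cT_{E^0/K^0}$.
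\end{lem}

\begin{proof}
Write $\cT=\cT_{E^0/K^0}$ and let $J$ be the ideal of $E^0$, so $I=\phi_*J$. Every holomorphic
two-form on $E^0$ comes from $K^0$. Comparing ranks, $\cT$ is the symplectic orthogonal of
$\cT_{E^0}$, hence $J/J^2\cong\cT$. The resulting map $I\to p_*\cT$ sends a function to the
restriction of its Hamiltonian vector field, so it preserves brackets.

By Bott's theorem $R^1p_*\sym^k\cT=0$, and the algebra $\bigoplus_kp_*\sym^k\cT$ is generated
in degree one, since its fibres are irreducible $SL_r$-modules in each degree. The theorem on
formal functions gives $R^1\phi_*J^k=0$, and thus $\phi_*J^k/\phi_*J^{k+1}=p_*\sym^k\cT$. So
$I\to p_*\cT$ is surjective, and its kernel $\phi_*J^2$ equals $I^2+\phi_*J^k$ for all
$k\geq2$. A power of $J$ lies in $I\cO_{X^0}$, and $\bigoplus_j\phi_*(I^j\cO_{X^0})$ is a
finite module over $\bigoplus_jI^j$. Hence $\phi_*J^k\subset I^2$ for large $k$, and the
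kernel is $I^2$.
\end{proof}

By Kaledin \cite[Theorem 2.3]{Ka}, the iterated singular loci of $Y$ stratify it into finitely
many symplectic leaves, and the normalization of the closure of a leaf is a symplectic
variety. Hamiltonian flows show that the analytic germ of $Y$ is constant along a leaf.

The closure $\bar K$ of $K^0$ is an irreducible component of $\Sing(Y)$. As leaves have even
dimension, it is the union of a leaf and a finite set. Its normalization has Du Val
singularities and trivial canonical class, so its minimal resolution is $K$. There are no
$(-2)$-curves on $K$, hence the normalization is a map $\nu:K\to\bar K$.

Let $Y'$ be any primitive symplectic variety. Call an irreducible component of $\Sing(Y')$
\emph{special} if its normalization $K'$ is a K3 surface and if, at all but finitely many of
its points, the germ of $Y'$ is isomorphic to the germ of $Y$ at a general point of $\bar K$.
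For a special component, with ideal $I'$ and normalization map $\nu'$, put
$$
\cW'\,:=\,\big(\nu'^*(I'/I'^2)\big)^{\vee\vee}~.
$$
This is a vector bundle on $K'$ with a Lie bracket. At all but finitely many points we can use
$X^0$ as a local resolution of $Y'$. It is crepant, so the symplectic form of $Y'$ pulls back
to a symplectic form on it. By Lemma \ref{lie} the fibres of $\cW'$ at these points are
$\mathfrak{sl}_r$. The determinant of the Killing form cannot have isolated zeroes, so all
fibres are semisimple, and by rigidity $\cW'$ is a locally trivial $\mathfrak{sl}_r$-bundle.

Since $K'$ is simply connected, the structure group of $\cW'$ reduces to $PGL_r$. We obtain a
$\PP^{r-1}$-fibration $E'\to K'$, canonical up to replacing it by the dual fibration. For
$\bar K\subset Y$, one of the choices is a fibration $E\to K$ which agrees generically with
$E^0$. Thus $\alpha_E=\alpha$, and $w:=w(E)$ has order $r$.

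\subsection{Locally trivial deformations}\label{defo}
We use the following results of Bakker and Lehn \cite[\S\S 4, 5 and Theorem 1.1]{BL}. The
group $H^2(Y,\ZZ)$ modulo torsion carries a pure Hodge structure and a non-degenerate
Beauville--Bogomolov--Fujiki form. There is a universal locally trivial deformation of $Y$,
and its period map is a local isomorphism. Let $\fM$ be a connected component of the moduli
space of marked varieties obtained by gluing these deformation spaces. If $b_2(Y)\geq5$, then:
\begin{enumerate}
\item[(a)] the image of the period map of $\fM$ omits at most countably many points, all of
maximal Picard rank;
\item[(b)] the fibre over a very general period is a single point;
\item[(c)] the isometries of the lattice that preserve $\fM$ form a subgroup of finite index.
\end{enumerate}

Singular loci, their ideals and their normalizations are compatible with local
trivializations. So in a locally trivial family over a ball the special components form smooth
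families of K3 surfaces. Using a relative symplectic form, the bundles $\cW'$ and the
fibrations $E'$ form holomorphic families as well.

\begin{lem}\label{H2}
The map $\nu^*:H^2(Y,\QQ)\to H^2(K,\QQ)$ is an isomorphism, and it preserves the quadratic
forms up to a positive factor.
\end{lem}

\begin{proof}
The symplectic form does not vanish on $E^0$, since $\dim E^0>r$. Hence $\nu^*$ is non-zero on
$H^{2,0}$, and its image contains the transcendental lattice of $K$. The image also contains
an ample class, so $\nu^*$ is surjective.

On each small locally trivial deformation, the kernel of $\nu^*$ is a Hodge substructure
without $(2,0)$-part. It is thus orthogonal to an open set of periods, so it is zero. The
pull-back of the intersection form of $K$ vanishes on an open subset of the period quadric of
$Y$, so the two forms are proportional. Both are positive on the real part of the symplectic
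form.
\end{proof}

\begin{prop}\label{isnatural}
There is a natural fibration of class $w$ which has the same value of $\chi(\cW)$ as $E\to K$.
\end{prop}

\begin{proof}
Choose a marking of $K$ in $\fK$. By Lemma \ref{H2} we may regard the lattice of $Y$ as a
lattice in $\Lambda\otimes\QQ$ commensurable with $\Lambda$, with period domain $\Omega$. Let
$\fM$ be the component containing $Y$ and let $\Omega'\subset\Omega$ be its image. The domain
$\Omega$ is the Grassmannian of oriented positive planes in $\Lambda\otimes{\bf R}$, which is
homotopy equivalent to $S^2$. By (a), the open set $\Omega'$ is simply connected and contains
all good points.

For $m=(Y',\mu')\in\fM$, consider the pairs $(K',E')$ obtained from special components of
$Y'$ for which
\begin{itemize}
\item $H^2(Y',\QQ)\to H^2(K',\QQ)$ is an isomorphism, under which $\mu'$ becomes a marking
$H^2(K',\ZZ)\cong\Lambda$ lying in $\fK$;
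\item this marking takes $w(E')$ to $w$.
\end{itemize}
There are finitely many such pairs, and the conditions are constant in connected families.
Identify the base of the universal locally trivial deformation of $Y'$ with a ball
$V_m\subset\Omega'$. The pairs then define a finite set $A_m$ of equivalence classes of local
families over $V_m$.

Each connected component of $V_m\cap V_{m'}$ contains a very general period. By (b) and
universality, the two families of marked symplectic varieties are isomorphic near this period.
By Lemma \ref{identity}, $A_m$ and $A_{m'}$ restrict injectively to the same set of
equivalence classes over that component. The sets $A_m$ therefore glue to a finite covering
space of $\Omega'$, which must be trivial. The sheet through $(K,E)$ assigns a fibration $E_x$
to each good period $x$, and Definition \ref{defnat}(1) holds.

The elements of $O^+(\Lambda)$ that preserve $w$, the lattice of $Y$ and the component $\fM$
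form a subgroup of finite index, by (c). This subgroup acts on the covering by changing the
markings. The stabilizer $\Gamma$ of our sheet again has finite index, which gives Definition
\ref{defnat}(2). Finally, $\chi(\cW)$ is constant in the local family through $(K,E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orderr}]
The congruence follows from Proposition \ref{isnatural} and Theorem \ref{48}, with $rB$ an
integral lift of $w$. If $r$ divides $24$ then $\gcd(2r,48)=2r$, so (3) implies (1).
Proposition \ref{exist} shows that (1) implies (2), and (2) is a special case of (3).
\end{proof}

\subsection{Divisors on fourfolds}
In dimension four no smoothness assumption along the general fibre is needed. Together with
Theorem \ref{orderr}, the next proposition proves $(3)\Rightarrow(1)$ in Theorem \ref{mainthm}.

\begin{prop}
Under condition {\rm(3)} of Theorem \ref{mainthm}, the class $\alpha$ is realized on $X$.
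\end{prop}

\begin{proof}
Let $D\subset X$ be the divisor. The symplectic form is non-zero on $D$, whereas it vanishes
on the fibres of a resolution of $Y$ (\cite[\S 2]{Ka}). So $D$ is not contracted to a point.
Outside a finite set, $Y$ is locally the product of $\CC^2$ and a smooth or Du Val surface
germ. Since $X\to Y$ is crepant, $D$ is one of the exceptional divisors of the transversal
minimal resolution over a two dimensional leaf $Z^0$.

The exceptional $(-2)$-curves that sweep out $D$ are parametrized by a connected finite
\'etale cover $\tilde Z^0\to Z^0$. Let $\tilde Z$ be the normalization of the closure of $Z^0$
in this cover. It is \'etale in codimension one over a symplectic surface, so it has Du Val
singularities and trivial canonical class. In particular $\tilde Z$ is not uniruled. By
uniqueness of the maximal rationally connected fibration, the maps from $D$ to $\tilde Z$ and
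to $K$ agree birationally. As in \S\ref{conormal}, $\tilde Z=K$.

Thus $\tilde Z^0$ is the complement of a finite set in $K$, and it is the universal cover of
$Z^0$. A deck transformation extends to an automorphism of $K$ that fixes the two-form and
$h$. It acts trivially on $H^2(K,\ZZ)$, so it is the identity. Hence $Z^0=\tilde Z^0$ is simply
connected, and there is no monodromy on the Dynkin diagram of the transversal singularity.

If this diagram had more than one vertex, an adjacent exceptional divisor would cut out a
rational section of the conic bundle, contradicting $\alpha\neq0$. So the singularity is of
type $A_1$, and over the general point of $Z^0$ the variety $X$ is its minimal resolution.
\end{proof}

\section{Conic bundles on the universal K3 surface}\label{universal}

It remains to compare conditions (1) and (4) of Theorem \ref{mainthm}. Theorem \ref{48} does
not apply, since the conic bundle in (4) is given only on an open set of polarized surfaces.
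We use a finite group of automorphisms in place of the translations.

\subsection{The missing type}
Condition (1) fails exactly when both lifts $w$ and $w+h$ of $\alpha$ have square $0$ modulo
$4$, that is, when
\begin{equation}\label{third}
w\notin\{0,h\}\subset\Lambda/2\Lambda,\qquad w^2\equiv0\pmod4,\qquad wh\equiv d\pmod2~.
\end{equation}

\begin{lem}\label{orbit}
For fixed $d$, all polarized K3 surfaces with a class $w$ satisfying {\rm(\ref{third})} lie in
one connected component of the moduli stack.
\end{lem}

\begin{proof}
By the Torelli theorem the components correspond to the $O^+(\Lambda)$-orbits of pairs
$(h,w)$. Write $\Lambda=U\oplus\Lambda'$ with $h=e+df\in U$. Since $wh\equiv d$, the
$U$-component of $w$ lifts to $e$ or to $df$. The $\Lambda'$-component then has square $0$
modulo $4$. If it is non-zero, a primitive lift has the form $e'+2kf'$ in a hyperbolic plane
of $\Lambda'$, so it also lifts to $e'$. If it is zero, lift it to twice a primitive isotropic
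vector.

We obtain a lift $\tilde w$ with $\tilde w^2=0$ and $\tilde wh=d$, such that $h$ and
$\tilde w$ are independent modulo every prime. A rank two even lattice has a unique primitive
embedding in $\Lambda$ up to isometry (\cite[Theorem 1.14.4]{Ni}), so there is a single
$O(\Lambda)$-orbit. The orthogonal complement of $h,\tilde w$ contains a hyperbolic plane.
Changing the sign on this plane is an isometry outside $O^+(\Lambda)$, hence there is also a
single $O^+(\Lambda)$-orbit.
\end{proof}

\subsection{An action of the Klein group}
Let a finite group $G$ act on a K3 surface $K_0$. As $H^1(K_0,\ZZ/2\ZZ)=0$, the spectral
sequence for equivariant cohomology has a differential
$$
d_3:\,H^2(K_0,\ZZ/2\ZZ)^G\,\longrightarrow\,H^3(G,\ZZ/2\ZZ)~.
$$
If the action lifts to a conic bundle $E_0\to K_0$, then $w(E_0)$ lifts to an equivariant
class, so $d_3(w(E_0))=0$.

\begin{lem}\label{klein}
For every $d\geq1$ there is a triple $(K_0,h,w)$ of degree $2d$ satisfying
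{\rm(\ref{third})}, with an action of $G=(\ZZ/2\ZZ)^2$ preserving $h$ and $w$, such that
$d_3(w)\neq0$ and no $L\in\Pic(K_0)$ with $Lh=0$ is congruent to $w$ modulo $2$.
\end{lem}

\begin{proof}
Consider the elliptic K3 surface $y^2=x^3+t_0^{12}+t_1^{12}$, with fibre class $F$ and zero
section $O$. The substitutions $(t_0,t_1)\mapsto(it_0,-it_1)$ and
$(t_0,t_1)\mapsto(t_1,-t_0)$ generate a symplectic action of $G$, which preserves $O$ and is
faithful on the base.

An invariant divisor has an equivariant class, so $d_3(O)=0$. The class $F$ comes from the
base $\PP^1$, which is the unit sphere in the sum of the three non-trivial real characters of
$G$. Hence $d_3(F)$ is the Euler class of this representation:
$$
d_3(F)\,=\,z_1z_2(z_1+z_2)\,\neq\,0\qquad\mbox{in}\quad
H^*(G,\ZZ/2\ZZ)=(\ZZ/2\ZZ)[z_1,z_2]~.
$$

A symplectic involution has trace $6$ on $\Lambda$, so $\Lambda^G$ has rank $10$. The
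orthogonal complement of $F,O$ in $\Lambda^G$ is primitive of rank $8$. Since
$H^3(G,\ZZ/2\ZZ)$ has dimension $4$, the kernel of $d_3$ on its reduction modulo $2$ has
dimension at least $4$. So the quadratic form $c\mapsto c^2/2$ has a non-trivial zero $c$ on
this kernel. Put
$$
h\,=\,O+(d+1)F,\qquad w\,=\,O+F+c~.
$$
Then $h$ is primitive, $h^2=2d$, the conditions (\ref{third}) hold and $d_3(w)=d_3(F)\neq0$.

Let $K_0$ be a small deformation with very general period in
$(\Lambda^G\cap h^\perp)\otimes\CC$. The action of $G$ deforms to $K_0$, and $d_3$ is
unchanged. The surface $K_0$ is projective and $\Pic(K_0)^G=\ZZ h$. Averaging an ample class
shows that $h$, up to sign, is ample. If $L\in\Pic(K_0)$ and $Lh=0$, then $L$ is orthogonal to
$\Lambda^G$. In particular $LF=0$, whereas $wF$ is odd.
\end{proof}

\subsection{End of the proof of Theorem \ref{mainthm}}
The valuation argument below is that of the going-down theorem for abelian groups of
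Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}.

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
Assume that (4) and (\ref{third}) both hold. Replacing $w$ by $w+h$ if necessary, the conic
bundle has class $w$ on each fibre. By Lemma \ref{orbit}, the triple $(K_0,h,w)$ of Lemma
\ref{klein} lies in $\cM$. Let
$$
\cK\,\longrightarrow\,T=\Spec\CC[[t_1,\ldots,t_{19}]]
$$
be its universal polarized deformation. The group $G$ acts on this family, and we choose the
$t_i$ to be eigenvectors. The generic point of $T$ maps to the generic point of $\cM$. So there
is a $G$-equivariant conic bundle $E$ on the generic fibre of $\cK$.

By proper base change, $w$ defines a $\mu_2$-gerbe on $\cK$, and $H^1(\cK,\mu_2)=0$. Let
$M\to T$ be the relative moduli space of semistable torsion free twisted sheaves of rank two,
with trivial determinant and with the discriminant $c_2(\cW)$ of $E$. It is projective over
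$T$ (\cite[\S 2]{Yo}, \cite[\S 2.3]{Li}). The gerbe is isomorphic to its pull-back by each
element of $G$, and the isomorphism is unique up to a two-morphism. Hence $G$ acts on $M$.

On the geometric generic fibre the Brauer class has order two, so $E=\PP(\cU)$ for a stable
$\cU$. The sheaf $\cU$ with trivial determinant is determined by $E$ up to isomorphism. It
therefore defines a $G$-equivariant point of $M$ with values in the function field $k$ of $T$.

Sending a power series to the lexicographically smallest exponent that occurs in it defines a
valuation on $k$. It is $G$-invariant, it is centred at the closed point of $T$, and its
residue field is $\CC$. By properness our point extends uniquely, hence equivariantly, to the
valuation ring. This gives a $G$-fixed point $[\cF]$ in the closed fibre of $M$.

The sheaf $\cF$ on $K_0$ is slope stable. Indeed, a rank one subsheaf of slope zero would give
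a twisted line bundle whose square $L\in\Pic(K_0)$ has $Lh=0$ and $L\equiv w\pmod 2$. Let
$E_0=\PP(\cF^{\vee\vee})$. It has class $w$, and $g^*E_0\cong E_0$ for all $g\in G$. As
$\cF^{\vee\vee}$ is simple and $\Pic(K_0)$ is torsion free, $E_0$ has no non-trivial
automorphism over $K_0$. The isomorphisms $g^*E_0\cong E_0$ are thus unique, and they define an
action of $G$ on $E_0$. This contradicts $d_3(w)\neq0$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)$]
Choose the lift $w$ with $w^2\equiv2\pmod4$. The geometric generic fibre over $\cM$ has Picard
rank one. By \cite[Theorem 3.16]{Yo}, as in Proposition \ref{exist}, it carries a unique conic
bundle with class $w$ and $c_2(\cW)=6$, given by the stable sheaf whose Mukai vector has square
$-2$. By Lemma \ref{simple}(3) this conic bundle is unique up to a unique isomorphism. It
therefore descends to the generic point of $\cM$, and it extends over a dense open substack.
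\end{proof}

\section{Examples}\label{examples}

\subsection{Double planes}
For $d=1$ the classes satisfying (\ref{third}) correspond to the even theta characteristics on
the branch sextic, see \cite[\S 2.5]{vGK}. Ingalls and Khalid \cite{IK} represent such a class
by a two dimensional family of conic bundles with $c_2(\cW)=8$. By Theorem \ref{mainthm}, no
member of this family can be selected rationally over $\cM$, and allowing larger $c_2(\cW)$
does not help.

\subsection{Tensor products}\label{tensor}
Propositions \ref{exist} and \ref{isnatural} give, in each rank, natural fibrations with
$\chi(\cW)=0$. Take two of them, $\PP(\cU_1)$ and $\PP(\cU_2)$, of coprime ranks $r_1$ and
$r_2$. Then $\PP(\cU_1\otimes\cU_2)$ is natural, and its class $w$ has order $r=r_1r_2$. It has
$c_2(\cW)=r_2^2(2r_1^2-2)+r_1^2(2r_2^2-2)$, so
$$
\chi(\cW)\,=\,-2(r_1^2-1)(r_2^2-1)~.
$$
For $(r_1,r_2)=(2,3)$ we find $\chi(\cW)=-48$, so the modulus in Theorem \ref{48} is optimal.
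For $(r_1,r_2)=(2,5)$ we find $\chi(\cW)=-144$, and (\ref{RR}) gives $w^2\equiv2\pmod{20}$.
Thus for $r=10$ a natural fibration need not satisfy $w^2\equiv-2\pmod{2r}$.

\begin{thebibliography}{FWWZ}

\bibitem[BL]{BL} B.~Bakker, C.~Lehn, \emph{The global moduli theory of symplectic varieties},
J.\ Reine Angew.\ Math.\ 790 (2022).

\bibitem[BM]{BM} A.~Bayer, E.~Macr\`\i, \emph{MMP for moduli of sheaves on K3s via
wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent.\ Math.\ 198 (2014).

\bibitem[Fr]{Fr} R.~Friedman, \emph{Vector bundles and $SO(3)$-invariants for elliptic
surfaces}, J.\ Amer.\ Math.\ Soc.\ 8 (1995).

\bibitem[FM]{FM} R.~Friedman, J.~Morgan, \emph{Smooth four-manifolds and complex surfaces},
Springer, 1994.

\bibitem[FWWZ]{FWWZ} J.~Fu, B.~Wang, S.~Wang, Z.~Zheng, \emph{A sharp bound for the second
Betti number of hyperk\"ahler sixfolds}, arXiv:2610.15803.

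\bibitem[FWZ1]{FWZ1} J.~Fu, S.~Wang, Z.~Zheng, \emph{Hyperk\"ahler fourfolds with $b_2=23$ are
of $K3^{[2]}$ type}, arXiv:2612.04197.

\bibitem[FWZ2]{FWZ2} J.~Fu, S.~Wang, Z.~Zheng, \emph{Hyperk\"ahler sixfolds with $b_2=23$ are
of $K3^{[3]}$ type}, arXiv:2612.20921.

\bibitem[FWZ3]{FWZ3} J.~Fu, S.~Wang, Z.~Zheng, \emph{The second Betti number of hyperk\"ahler
manifolds in high dimensions}, arXiv:2612.20935.

\bibitem[FuM]{FuM} L.~Fu, G.~Menet, \emph{On the Betti numbers of compact holomorphic
symplectic orbifolds of dimension four}, Math.\ Z.\ 299 (2021).

\bibitem[vGK]{vGK} B.~van Geemen, G.~Kapustka, \emph{Contractions of hyper-K\"ahler fourfolds
and the Brauer group}, arXiv:2105.07697.

\bibitem[Gu]{Gu} D.~Guan, \emph{On the Betti numbers of irreducible compact hyperk\"ahler
manifolds of complex dimension four}, Math.\ Res.\ Lett.\ 8 (2001).

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

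\bibitem[IK]{IK} C.~Ingalls, M.~Khalid, \emph{An explicit derived equivalence of Azumaya
algebras on K3 surfaces via Koszul duality}, arXiv:1104.4333.

\bibitem[Ka]{Ka} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view},
J.\ Reine Angew.\ Math.\ 600 (2006).

\bibitem[Li]{Li} M.~Lieblich, \emph{Moduli of twisted sheaves}, Duke Math.\ J.\ 138 (2007).

\bibitem[Ni]{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math.\ USSR Izv.\ 14 (1980).

\bibitem[RY]{RY} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and
a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o,
Canad.\ J.\ Math.\ 52 (2000).

\bibitem[Yo]{Yo} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety},
Adv.\ Stud.\ Pure Math.\ 45 (2006).

\end{thebibliography}

\end{document}
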